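\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Spectral curves and Wilson loops:\\ the wavy line to all orders and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The auxiliary problem for the wavy Wilson line in Euclidean $AdS_3$ is solved to all
orders, with an explicit bound on the radius of convergence. The spectral curve found at any
finite order is shown to be arbitrary. The exact problem is then considered. An embedded wavy
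minimal disc with nonzero Hopf differential $f\,dz^2$ is a limit of solutions with a polynomial
Lax operator if and only if $\int\!\sqrt f\,dz$ is univalent. The condition fails on an open set
of profiles, which includes all nonconstant periodic ones. Finally, the obstruction is shown to
disappear in $AdS_3\times S^1$, where every minimal disc that is analytic up to the boundary is a
smooth limit of finite-gap strings.
\end{abstract}

\section{Introduction}

A classically integrable system comes with a linear problem, depending on a spectral parameter,
whose compatibility condition is the equation of motion. For closed strings on $AdS$ backgrounds
\cite{BPR}, the monodromy of this problem defines the curves that classify finite-gap solutions
\cite{KMMZ}. The string dual to a Wilson loop is a disc and has no monodromy. Janik and
Laskos-Grabowski \cite{JL} proposed to use instead a Lax operator that is polynomial in the
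spectral parameter $\xi$. We call a solution \emph{finite-gap} if it has such an operator.

Cagnazzo \cite{Cag} applied this proposal to the wavy line of \cite{PR}. She solved the auxiliary
problem to first order, found the curve $y^2=(1+\xi^2)^4$, and observed that higher orders might
change it completely. Using the formalism of Kruczenski \cite{Kru}, Dekel \cite{Dek} reached high
orders for particular contours. He found a trivial curve at each order, and asked why this happens
and whether a nontrivial curve can be extracted. On the other hand, exact finite-gap Wilson loops
can be written in terms of theta functions \cite{BB,IKZ}, and their Lax operators were built by
Cooke and Drukker \cite{CD}. These surfaces are known to have no umbilic points, see \cite{HHK}.
As far as we know, it has not been determined which Wilson loops finite-gap solutions can reach,
even approximately.

In this work we first extend the solution of \cite{Cag} to all orders, for a general profile, and
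prove convergence (Theorem \ref{th:all}). Our main result is Theorem \ref{th:main}. It says that
an embedded wavy disc is a limit of finite-gap ones exactly when $w=\int\!\sqrt f\,dz$ is
univalent, so the absence of umbilic points is not enough. The theorem also covers analytic discs
that are not wavy, when $w$ is univalent near the closed disc. Moreover, no condition on $w$ is
needed if the string may move by an arbitrarily small amount along a circle of $S^5$.

The necessity of univalence is elementary, and the substance lies in the converse. The closest
results we know are the density of finite type data for periodic solutions of the sinh-Gordon
equation \cite{Klein}, which relies on a monodromy, and the finite-gap approximation of jets at a
point in \cite{QS}. Density inside dressing orbits of constant mean curvature surfaces has, as we
recall, been studied by H.~Wu. Here there is no monodromy, and the approximation must hold on the
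whole worldsheet, including the boundary, where the fields diverge. We use holomorphic potentials
\cite{DPW} and the exponential formula of Symes in the form given in \cite{BP}. We also use the
gauge transformation to the Gauss map, described in \cite{HH} in connection with surfaces that
cross the boundary of hyperbolic space.

In section 2 we set up the auxiliary problem and derive the necessary condition. In section 3 we
treat the wavy line to all orders and give examples. In section 4 we construct the finite-gap
approximations.

\section{Integrability and minimal discs}

\subsection{The auxiliary problem}

A point of Euclidean $AdS_3$ with Poincar\'e coordinates $(x,Z)$ is the matrix
\begin{equation}
X=\frac1Z\begin{pmatrix}x\bar x+Z^2&\bar x\\ x&1\end{pmatrix},\qquad
j=X^{-1}dX,\qquad ds^2=\tfrac12\tr j^2 .
\end{equation}
The current $j$ is that of \cite{Cag}. The worldsheet is simply connected, with conformal
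coordinate $z$ and Hodge star $\star dz=-i\,dz$. The auxiliary problem is
\begin{equation}\label{aux}
(d+L)\Psi=0,\qquad
L=\frac{j+\xi\star j}{1+\xi^2}
=\frac{1+\lambda}2j_z\,dz+\frac{1+\lambda^{-1}}2j_{\bar z}\,d\bar z,
\qquad \lambda=\frac{1-i\xi}{1+i\xi}.
\end{equation}
A \emph{Lax operator} is a nonzero traceless solution of $d\mathcal L+[L,\mathcal L]=0$ that is
polynomial in $\xi$. Its spectral curve is $y^2=-\det\mathcal L$.

For a matrix function of $\lambda$ we write
\begin{equation}
M^*(\lambda)=M(-1/\bar\lambda)^\dagger,\qquad
\tilde M=D^{-1}MD,\qquad \check M=D^{-1/2}MD^{1/2},
\end{equation}
where $D=\diag(1,\lambda)$. Note that $D^*=\sigma_3D^{-1}$. The matrix $\check M$ is a function of
$k=\sqrt\lambda$ with the parity
\begin{equation}\label{parity}
\check M(-k)=\sigma_3\check M(k)\sigma_3 .
\end{equation}
The matrix units are denoted by $E_{ij}$, and $e_1=(1,0)^T$.

A \emph{frame} is an $SL(2,\C)$-valued function $F$ with $F^*F=1$ and
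\begin{equation}\label{frame}
F^{-1}dF=(J_0+\lambda J_1)\,dz+(-J_0^\dagger+\lambda^{-1}J_1^\dagger)\,d\bar z .
\end{equation}
Put $a=F|_{\lambda=1}$ and $X=aa^\dagger$. Then $\partial X=2aJ_1a^\dagger$, and differentiation
shows that $\Psi=(Fa^\dagger)^{-1}$ solves \eqref{aux}. Hence $L$ is flat, $X$ is harmonic, and
\begin{equation}\label{vir}
\tfrac12\tr j_z^2=-4\det J_1 .
\end{equation}
Up to a scalar rational factor, $K=a^\dagger\mathcal L(a^\dagger)^{-1}$ identifies Lax operators
with the nonzero traceless Laurent polynomials in $\lambda$ that satisfy
\begin{equation}\label{Keq}
dK=[K,F^{-1}dF].
\end{equation}

By the Pohlmeyer reduction \cite{IKZ,Kru}, every conformal minimal immersion has a frame with
\begin{equation}\label{pohl}
J_0=-\tfrac12\partial\alpha\,\sigma_3+fe^{-\alpha}E_{12},\qquad J_1=e^\alpha E_{21}.
\end{equation}
Here $4e^{2\alpha}|dz|^2$ is the induced metric and $f\,dz^2$ is the holomorphic Hopf
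differential. We use an isometry to set $F=1$ at a base point. The unit normal is
$N=a\sigma_3a^\dagger$, and $2f$ is the $zz$ component of the second fundamental form.

In the connection of $\tilde F$, the parameter $\lambda$ appears only in the entries containing
$f$ and $\bar f$. From \eqref{pohl},
\[
\partial N\,N^{-1}=2fe^{-\alpha}aE_{12}a^{-1},\qquad
\bar\partial N\,N^{-1}=-2\bar fe^{-\alpha}aE_{21}a^{-1}.
\]
Therefore $G=\tilde Fa^{-1}$ satisfies
\begin{equation}\label{G}
G^{-1}dG=\frac{\lambda-1}2\partial N\,N^{-1}dz+\frac{\lambda^{-1}-1}2\bar\partial N\,N^{-1}d\bar z
=\frac{\omega}{1+\xi^2},
\end{equation}
where $\omega=(\xi\star-\xi^2)\,dN\,N^{-1}$. The condition $F^*F=1$ becomes
$\tilde F^*\sigma_3\tilde F=\sigma_3$, that is
\begin{equation}\label{Greal}
G^*\sigma_3G=N^{-1}.
\end{equation}
Since $aD^{-1}a^\dagger=(X-i\xi N)/(1-i\xi)$, we obtain, after dropping a constant right factor,
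\begin{equation}\label{Psi}
\Psi=(X-i\xi N)^{-1}G^{-1},\qquad \det(X-i\xi N)=1+\xi^2 .
\end{equation}
Equations \eqref{G} and \eqref{Psi} are covariant under isometries, and they can be used in any
worldsheet coordinates.

\subsection{A necessary condition}

We say that $w=\int\!\sqrt f\,dz$ is \emph{univalent} on a simply connected domain if $f$ has no
zeros there and $w$ is injective.

\begin{proposition}\label{pr:nec}
Let $X$ be a finite-gap minimal immersion with $f\not\equiv0$. Then $f$ has no zeros, the spectral
curve is branched at $\xi=\pm i$, and $w(z_1)=w(z_2)$ implies $X(z_1)=X(z_2)$. In particular $w$
is univalent if $X$ is embedded.
\end{proposition}

\begin{proof}
The only positive power of $k$ in $\check F^{-1}d\check F$ is $kU\,dz$, with
$U=fe^{-\alpha}E_{12}+e^\alpha E_{21}$. Let $K_dk^d$ be the top term of $\check K$. The $dz$ part
of \eqref{Keq} gives $[K_d,U]=0$. As $U$ never vanishes, $K_d=cU$ for a function $c\not\equiv0$,
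and $d$ is odd by \eqref{parity}. The $d\bar z$ part gives
$\bar\partial K_d=\frac12\bar\partial\alpha\,[K_d,\sigma_3]$, so $c$ is holomorphic.

Now $-\det K=c^2f\lambda^d+\dots$ does not depend on $z$. Thus $c^2f$ is a nonzero constant, $f$
has no zeros, and the curve is branched at $\lambda=\infty$. The same argument for $K^*$, which
also solves \eqref{Keq}, gives the branch point $\lambda=0$.

Normalize $c=1/\sqrt f$. Let $w=0$ at the base point $z_0$, and put
\[
\beta=e^{-w\,k^{1-d}\check K(z_0)}\check F,\qquad
\beta^{-1}d\beta=\check F^{-1}d\check F-k^{1-d}\check K\,dw .
\]
The positive power of $k$ cancels, so $\beta$ is holomorphic at $k=\infty$. Suppose that
$w(z_1)=w(z_2)$ and let $T=F(z_1)^{-1}F(z_2)$. Then $\check T=\beta(z_1)^{-1}\beta(z_2)$ is
holomorphic at $k=\infty$, and by \eqref{parity} so is $T$ at $\lambda=\infty$. Since $T^*T=1$, it
is also holomorphic at $\lambda=0$. Hence $T$ is a constant unitary matrix, and $X(z_1)=X(z_2)$.
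\end{proof}

Failure of univalence is \emph{stable}. An isolated zero of $f$ has nonzero winding number, and a
double point of the local diffeomorphism $w$ survives $C^1$-small changes. Each is seen on a
compact subdisc. There it persists under uniformly small changes of the Hopf differential, regarded
as a complex quadratic form, also when the conformal structure changes slightly.

\section{The wavy line}

We describe the surface as a graph over the half plane $\tau>0$:
\begin{equation}
x=\sigma+ih(\sigma,\tau),\qquad Z=\tau,\qquad h(\sigma,0)=\epsilon\,\eta(\sigma),
\end{equation}
with $\eta$ real. In terms of $u=\nabla h$, the minimal surface equation is
\begin{equation}\label{mse}
\operatorname{div}(\tau^{-2}u)=\operatorname{div}\big(\tau^{-2}Q(u)\big),\qquad
Q(u)=\big(1-(1+u\cdot u)^{-1/2}\big)u .
\end{equation}
The normal is $N=Z\,\nu\cdot\nabla X$. Here $\nu=(h_\sigma,-1,h_\tau)/\sqrt{1+u\cdot u}$, and the
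gradient is taken in $(\operatorname{Re}x,\operatorname{Im}x,Z)$.

\subsection{The unperturbed solution}

For $h=0$ the normal $N=-\sigma_2$ is constant. Hence $G=1$, and \eqref{Psi} gives
\begin{equation}
\Psi=\frac1{\tau(1+\xi^2)}
\begin{pmatrix}1&-\sigma-\xi\tau\\-\sigma+\xi\tau&\sigma^2+\tau^2\end{pmatrix}.
\end{equation}
Up to normalization, the columns are the two unperturbed solutions of \cite{Cag}.

\subsection{All orders in perturbation}

For $g=\int e^{ip\sigma}\hat g(p,\tau)\,dp$, with $\hat g$ continuous in $\tau\ge0$, let
\[
\|g\|=\int\sup_\tau|\hat g(p,\tau)|\,dp .
\]
For periodic functions the integrals are replaced by sums. This is a Banach algebra norm. For a
vector we add the norms of the two components. We assume $\|\eta\|+\|\eta'\|<\infty$.

Let $\gamma_+(t)=t\cosh t-\sinh t$ and $\gamma_-(t)=(1+t)e^{-t}$. The first order solution
\cite{PR} is $\hat h_1=\gamma_-(|p|\tau)\hat\eta$. For a vector field $V$ define
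$\Pi V=\nabla\phi$, where
\begin{equation}\label{Pi}
\hat\phi(p,\tau)=\int_0^\infty
\big(-ip\,\Gamma\,\hat V_\sigma(p,s)+\partial_s\Gamma\,\hat V_\tau(p,s)\big)\frac{ds}{s^2},
\qquad \Gamma=\frac{\gamma_+(|p|\tau_<)\,\gamma_-(|p|\tau_>)}{|p|^3}.
\end{equation}
Here $\tau_<$ and $\tau_>$ are the smaller and the larger of $\tau$ and $s$. On the zero mode of a
periodic field we set $\Pi V=(0,V_\tau)$. The Wronskian is
$\gamma_+'\gamma_--\gamma_+\gamma_-'=t^2$, so $\phi$ solves
$\operatorname{div}(\tau^{-2}\nabla\phi)=\operatorname{div}(\tau^{-2}V)$ with $\phi=0$ at $\tau=0$.

\begin{theorem}\label{th:all}
Let $|\epsilon|\,\|\eta'\|<1/7$, and define
\begin{equation}\label{rec}
u_1=\nabla h_1,\qquad
u_n=\Pi\Big[\text{coefficient of $\epsilon^n$ in }Q\Big(\sum_{m<n}\epsilon^mu_m\Big)\Big].
\end{equation}
\begin{itemize}
\item[(a)] The series $u=\sum\epsilon^nu_n$ converges in norm to the gradient of a minimal graph
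ending on $x=\sigma+i\epsilon\eta(\sigma)$.
\item[(b)] The auxiliary problem is solved by \eqref{Psi} with
\begin{equation}\label{iter}
G=1+\sum_{m\ge1}\frac1{(1+\xi^2)^m}\int_{s_1<\dots<s_m}\omega(s_1)\cdots\omega(s_m),
\end{equation}
integrated along any path from a base point. The expansion of $\Psi$ in $\epsilon$ converges
locally uniformly for $\tau>0$ and $\xi\ne\pm i$.
\item[(c)] Let $\mathcal A(\xi)$ be any nonzero traceless polynomial matrix. Modulo
$\epsilon^{n+1}$, the matrix $(1+\xi^2)^{n+1}\Psi\mathcal A\Psi^{-1}$ is a Lax operator with curve
\begin{equation}\label{curven}
y^2=-(1+\xi^2)^{2n+2}\det\mathcal A(\xi).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We first bound $\Pi$. By scaling we may take $|p|=1$. The derivative $\partial_\tau\hat\phi$
consists of the local term $\hat V_\tau$ and an integral. We have $0\le\gamma_+\le\gamma_+'$ and
$|\gamma_-'|\le\gamma_-$. Each of the four integral kernels in $\Pi$ therefore has $L^1$ norm at
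most
\[
\gamma_-(t)\int_0^t\frac{\gamma_+'}{s^2}\,ds+\gamma_+'(t)\int_t^\infty\frac{\gamma_-}{s^2}\,ds
=(1+t)e^{-t}\int_0^t\frac{\sinh s}s\,ds+e^{-t}\sinh t\le2 .
\]
The last step uses $(1+t)\int_0^ts^{-1}\sinh s\,ds\le\sinh t+2(\cosh t-1)\le\frac32e^t$, where the
first inequality holds for each Taylor coefficient. Hence $\|\Pi V\|\le5\|V\|$.

The power series of $Q$ is majorized by $\mathsf m(x)=x((1-x^2)^{-1/2}-1)$. We have
\[
5\,\mathsf m(\tfrac14)<\tfrac1{20},\qquad 5\,\mathsf m'(\tfrac14)<\tfrac35,\qquad
\|\epsilon u_1\|\le(1+e^{-1})|\epsilon|\,\|\eta'\|<\tfrac15 .
\]
So $u\mapsto\epsilon u_1+\Pi Q(u)$ is a contraction of the ball $\|u\|\le1/4$, also for complex
$\epsilon$. Its fixed point is holomorphic in $\epsilon$, with Taylor coefficients \eqref{rec}. It
is a gradient, it has the required boundary value, and it solves \eqref{mse} weakly.

On this ball \eqref{mse} is a strongly elliptic system for the real and imaginary parts of the
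$C^1$ function $h$. Interior regularity \cite{Mor} bounds all derivatives of $h$ on compact subsets
of $\tau>0$, locally uniformly in $\epsilon$. This proves (a). It also shows that $X$, $N$ and
$\omega$ are holomorphic in $\epsilon$, if $\bar x$ is continued as $\sigma-ih$. The $m$th term of
\eqref{iter} is locally bounded by $C^m/m!$, which gives (b).

Finally, $\omega=O(\epsilon)$ and $\det G=1$. The coefficient of $\epsilon^m$ in $G^{\pm1}$ is
therefore a polynomial in $\xi$ divided by $(1+\xi^2)^m$. The factor $(X-i\xi N)^{-1}$ adds one
more power to the denominator, and (c) follows.
\end{proof}

For $\mathcal A=\sigma_3$ and $n=0,1$, equation \eqref{curven} gives the two curves of \cite{Cag}.
But $\det\mathcal A$ can be any polynomial, whatever the contour. A curve obtained at finite order
thus carries no information about the Wilson loop. By Proposition \ref{pr:nec}, none of the curves
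$y^2=(1+\xi^2)^{2n+2}$ is exact when $f\not\equiv0$.

\subsection{The exact problem}

Let $z=\sigma+i\tau$ and $\eta_+(z)=\int_{p>0}e^{ipz}\hat\eta(p)\,dp$. Up to a constant,
\begin{equation}\label{h1}
h_1=2\operatorname{Re}\big(\eta_+-i\tau\eta_+'\big).
\end{equation}
To first order in $h$, the $zz$ component of the second fundamental form is $-\partial^2h/\tau$.
Hence the Hopf differential divided by $\epsilon$ tends locally uniformly to $f_1dz^2$, where
\begin{equation}\label{f1}
f_1=-\frac{\partial^2h_1}{2\tau}=\frac i2\,\eta_+'''(z).
\end{equation}
For nonconstant $\eta$ we have $f_1\not\equiv0$. Graphs are embedded, so Proposition \ref{pr:nec}
and the stability noted after it give the following.

\begin{corollary}\label{co:no}
Let $\eta$ be nonconstant, and suppose that $w_1=\int\!\sqrt{\eta_+'''}\,dz$ is not univalent in
the upper half plane. Then the surface of Theorem \ref{th:all} is not finite-gap for small
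$\epsilon\ne0$. The same holds for any family of minimal surfaces given on compact sets by
$h=\epsilon h_1+o(\epsilon)$ in $C^2$.
\end{corollary}

The hypothesis is open for the norm $\|\eta'\|$. A converse is proved in subsection \ref{s:back}.

\subsubsection{Examples}

Let $\eta$ be nonconstant with period $2\pi$. If $\eta_+'''$ has no zeros, its square root is
$e^{imz/2}\sum_{n\ge0}c_ne^{inz}$ with $m\ge1$, so $w_1$ has period $4\pi$. Thus $w_1$ is never
univalent. In particular the contour $\eta=\cos\sigma$, which is the example of \cite{Cag}, has no
exact Lax operator at small nonzero amplitude.

For $\eta=\operatorname{Re}(\sigma+i)^{-m}$, with $m$ a positive integer, we find
$w_1\propto(z+i)^{-(m+1)/2}$. This is univalent exactly for $m\le3$, although $f_1$ has no zeros in
the half plane for any $m$.

\section{General contours}

We now work in the Poincar\'e ball $|\mathbf y|<1$ and set $\rho=1-|\mathbf y|^2$. The matrix
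$\rho X=1+|\mathbf y|^2+2\,\mathbf y\cdot\boldsymbol\sigma$ is smooth on the closed ball, and the
pair $(\rho,\rho X)$, given up to a positive factor, determines $\mathbf y$ smoothly.

A \emph{regular disc} is a smooth immersion of a closed, smoothly bounded, simply connected plane
domain into the closed ball. It maps the interior harmonically into $AdS_3$, and it meets the sphere
transversally along the whole boundary. It is \emph{minimal} if it is also conformal. Convergence of
regular discs means $C^\infty$ convergence up to the boundary, after reparametrization. In
particular the contours converge with all derivatives.

Parametrize a regular minimal disc by the closed unit disc $\bar\D$, with $F(0)=1$. Its normal $N$
is smooth on $\bar\D$. To see this, choose Poincar\'e coordinates in which the contour is bounded,
and write $X=Y/Z$. Then
\[
N=\nu\cdot\nabla Y-(\nu_Z/Z)\,Y,
\]
with $\nu$ the Euclidean unit normal. Minimality says that $\nu_Z/Z$ is, up to sign, the Euclidean
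mean curvature, which is smooth.

We call the disc \emph{analytic} if the immersion is real analytic on $\bar\D$. We call it
\emph{wavy} if, in operator norm,
\begin{equation}\label{wavy}
|\partial N\,N^{-1}|+|\bar\partial N\,N^{-1}|\le\tfrac13\quad\text{on }\bar\D .
\end{equation}
This holds in a $C^3$ neighbourhood of the totally geodesic disc, whose contour is a circle or a
straight line.

\begin{theorem}\label{th:main}
Let $X$ be a regular minimal disc.
\begin{itemize}
\item[(a)] Suppose that $X$ is wavy and embedded, with $f\not\equiv0$. Then $X$ is a limit of
finite-gap regular minimal discs if and only if $w$ is univalent in $\D$.
\item[(b)] If $X$ is analytic and $w$ is univalent in a neighbourhood of $\bar\D$, then $X$ is a
limit of finite-gap regular minimal discs.
\item[(c)] If $X$ is analytic or wavy, then it is a limit of finite-gap regular discs with
$\frac12\tr j_z^2=-4\delta^2$, where $\delta>0$ is constant and tends to zero.
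\end{itemize}
In all cases the approximating solutions can be chosen with spectral curves of odd genus that are
nonsingular over $\lambda\in\C^*$.
\end{theorem}

In (c), the angle $\varphi=4\delta\operatorname{Re}z$ is harmonic and
$\frac12\tr j_z^2+(\partial\varphi)^2=0$. The approximants are therefore strings in
$AdS_3\times S^1$, whose scalar coupling varies by $O(\delta)$ along the loop.

The proof occupies the next three subsections. We use the Banach algebras $\mathcal W_r$ of matrix
Laurent series with norm $\|\sum c_nk^n\|_r=\sum|c_n|r^n$, where the variable is $k$ or $\lambda$.
We also use the Birkhoff factorization near the identity, which follows from a Neumann series. If
$\|\mathcal E-1\|_r$ is smaller than an absolute constant, then
$\mathcal E=\mathcal E_+\mathcal E_-$ uniquely, where $\mathcal E_+^{\pm1}$ have no negative
powers, $\mathcal E_+(0)=1$, and $\mathcal E_-^{\pm1}$ have no positive powers. The factors depend
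analytically on $\mathcal E$ and differ from $1$ by $O(\|\mathcal E-1\|_r)$, uniformly in $r$. They
are unimodular if $\mathcal E$ is.

\subsection{Holomorphic data}

In the wavy case let $\Delta=\bar\D$. In the analytic case let $\Delta$ be a slightly larger closed
disc. The functions $\rho$, $\rho X$, $N$, $G$ and the identities between them continue
analytically to $\Delta$, and $\rho<0$ outside $\bar\D$.

In $\D$ we have $X+N=2ae_1(ae_1)^\dagger$, and $\rho X$ does not vanish on the boundary. So there
is a smooth nowhere vanishing vector $v$ on $\Delta$ with
\begin{equation}
vv^\dagger=\tfrac12\rho\,(X+N),\qquad \rho=v^\dagger N^{-1}v .
\end{equation}

\begin{lemma}\label{le:hol}
There is a smooth unimodular $B(z,\lambda)$ on $\Delta$, entire in $1/\lambda$, with
$B(0,\lambda)=1$ and $B(z,\infty)e_1\parallel v$, such that $\Phi=DGBD^{-1}$ is holomorphic in $z$.
Its potential $P=\Phi^{-1}\partial\Phi$ has the form
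\begin{equation}\label{pot}
P=\lambda P_{-1}+P_0+\lambda^{-1}P_1+\cdots,\qquad P_{-1}=q_1E_{21},\quad (P_0)_{12}=q_2,
\end{equation}
where $q_1q_2=f$ and $q_1$ has no zeros on $\bar\D$.
\end{lemma}

\begin{proof}
Choose a smooth unimodular $a_0$ with first column $v$. By \eqref{G},
\[
(Ga_0)^{-1}\bar\partial(Ga_0)=V_0+\lambda^{-1}V_1
\]
is smooth on $\Delta$. In $\D$, both $a^{-1}a_0$ and the value of
$\tilde F^{-1}\bar\partial\tilde F$ at $\lambda=\infty$ are upper triangular, so $V_0$ is upper
triangular. This says that $\bar\partial-\frac12\bar\partial N\,N^{-1}$ preserves the image of
$vv^\dagger$, and in the analytic case it continues to $\Delta$.

Extend $V_0$ and $V_1$ smoothly to a larger open disc, keeping their form. By solving two scalar
$\bar\partial$ equations we remove $V_0$ with an upper triangular gauge transformation $B_0$. This
changes $V_1$ into some $V_2$. With $\mu=1/\lambda$, the operators $\partial_{\bar z}+\mu V_2$ and
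$\partial_{\bar\mu}$ commute. They define a holomorphic $SL(2,\C)$ bundle on the product of a disc
and $\C$. Holomorphic bundles on contractible Stein manifolds are trivial \cite{Gra}. Hence there
is a solution of $\bar\partial B_1=-\mu V_2B_1$ that is entire in $\mu$. Multiplying it on the
right by a holomorphic function of $z$, we may assume $B_1=1$ at $\mu=0$.

Take $B=a_0B_0B_1$, multiplied on the right by the inverse of its value at $z=0$. Since
$v(0)\parallel e_1$, this last step preserves $B(z,\infty)e_1\parallel v$.

In $\D$ we have $\Phi=Fb$ with $b=Da^{-1}BD^{-1}$. As $a^{-1}B$ is upper triangular at
$\lambda=\infty$, the matrix $b$ has no positive powers of $\lambda$, and $b(\infty)$ is lower
triangular. Let $b_{11}$ be the first diagonal entry of $b(\infty)$. From
$P=b^{-1}(J_0+\lambda J_1)b+b^{-1}\partial b$ we read off \eqref{pot}, with
\begin{equation}\label{q}
q_1=b_{11}^2\,(J_1)_{21},\qquad q_2=b_{11}^{-2}\,(J_0)_{12}.
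\end{equation}
The form \eqref{pot} extends to $\Delta$ by holomorphy. Since $|a^{-1}v|^2=\rho$, the modulus
$|q_1|$ is $\rho e^\alpha$ times a positive smooth function on $\bar\D$. Finally
$\rho e^\alpha=|d\mathbf y|/|dz|$ is positive on $\bar\D$.
\end{proof}

We may still multiply $B$ and $\Phi$ on the right by $\diag(c,1/c)$, with $c(z)$ holomorphic and
nowhere zero. This sends $(q_1,q_2)$ to $(c^2q_1,q_2/c^2)$ and turns $\Phi(0)$ into a constant
diagonal matrix. The next lemma holds for any such choice. It shows that a small change of $\Phi$
is a small change of the surface, boundary included.

\begin{lemma}\label{le:rec}
Let $\Phi_\bullet:\Delta\to\mathcal W_1$ be smooth, unimodular and holomorphic in the interior.
Suppose that its potential $P_\bullet$ contains no power of $\lambda$ above the first, and that
$\Phi_\bullet$ is sufficiently $C^1$-close to $\Phi$. Then it determines smooth functions
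$\rho_\bullet$ and $\rho_\bullet X_\bullet$ on $\Delta$ with the following properties.
\begin{itemize}
\item[(i)] They tend to $\rho$ and $\rho X$ in $C^\infty$ when $\Phi_\bullet\to\Phi$ in $C^\infty$.
\item[(ii)] Where $\rho_\bullet>0$, the map $X_\bullet$ has a frame
$F_\bullet=\Phi_\bullet b_\bullet^{-1}$ such that $b_\bullet^{\pm1}$ have no positive powers of
$\lambda$, and $\det J_1=\det P_{\bullet,-1}$. If $P_\bullet$ has the form \eqref{pot}, then
$X_\bullet$ is minimal, and its Hopf differential is the corresponding product $q_1q_2$.
\item[(iii)] If $\rho_\bullet<0$ on $\partial\Delta$, then $X_\bullet$ is a regular disc on
$\{\rho_\bullet\ge0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=(B^*)^{-1}(\tilde\Phi_\bullet)^*\sigma_3\tilde\Phi_\bullet B^{-1}$. Then $T^*=T$, and by
\eqref{Greal} $T$ is close to $N^{-1}$, which does not depend on $\lambda$. Birkhoff factorization
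and its uniqueness give
\begin{equation}\label{T}
T=C^*HC .
\end{equation}
Here $C$ is unimodular with no positive powers and $C(\infty)=1$, while $H$ is Hermitian and
independent of $\lambda$, with $\det H=-1$. Put $G_\bullet=\tilde\Phi_\bullet B^{-1}C^{-1}$, so
that $G_\bullet^*\sigma_3G_\bullet=H$. Define
\begin{equation}\label{Xnew}
\rho_\bullet=v^\dagger Hv,\qquad
\rho_\bullet X_\bullet=
G_\bullet\big(2vv^\dagger-\rho_\bullet H^{-1}\big)G_\bullet^\dagger\Big|_{\lambda=1}.
\end{equation}
For $\Phi_\bullet=\Phi$ these are $\rho$ and $\rho X$. The factorization is analytic, so (i)
follows, and so does its $C^1$ version.

Where $\rho_\bullet>0$ there is a unique unimodular $a_\bullet$ with first column
$v/\sqrt{\rho_\bullet}$ and $a_\bullet^\dagger Ha_\bullet=\sigma_3$. It satisfies
$a_\bullet a_\bullet^\dagger=2vv^\dagger/\rho_\bullet-H^{-1}$. Set
\[
F_\bullet=DG_\bullet a_\bullet D^{-1},\qquad b_\bullet=Da_\bullet^{-1}CBD^{-1}.
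\]
Then $F_\bullet^*F_\bullet=1$, $\Phi_\bullet=F_\bullet b_\bullet$, and
$X_\bullet=F_\bullet F_\bullet^\dagger$ at $\lambda=1$. As before, $b_\bullet$ has no positive
powers and is lower triangular at $\lambda=\infty$.

Consequently $F_\bullet^{-1}\partial F_\bullet$ contains only powers $\le1$, and
$F_\bullet^{-1}\bar\partial F_\bullet=-\bar\partial b_\bullet\,b_\bullet^{-1}$ only powers $\le0$.
These two matrices are exchanged by $M\mapsto-M^*$, which forces the form \eqref{frame}. The
coefficient $J_1$ is conjugate to $P_{\bullet,-1}$ by $b_\bullet(\infty)$, and \eqref{q} holds
again in the case \eqref{pot}. This proves (ii).

For (iii), recall that $\rho$ vanishes only on $\partial\D$, where its gradient is nonzero, and that
being an immersion is a $C^1$-open condition.
\end{proof}

In the analytic case the hypothesis of (iii) is automatic.

\subsection{Polynomial potentials}

The main step is the following. We truncate a formal Lax operator at order $\ell$, and examine it
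on a circle whose radius is a small multiple of $\ell$. There the truncation error is smaller than
the inverse of the exponential growth of the solutions.

\begin{lemma}\label{le:key}
Let
\[
P(s,k)=k\Lambda+\sum_{i=0}^dP_i(s)k^{-i}
\]
be traceless, with $\Lambda$ constant, $\det\Lambda\ne0$, and $P_i$ polynomial in $s\in\C$. Let
$\partial_s\Phi=\Phi P$ with $\Phi(0)=g\in SL(2,\C)$ constant, and fix $R_0>0$.

Then there are radii $r_\ell\to\infty$ and traceless Laurent polynomials
$A_\ell=k\,g\Lambda g^{-1}+O(1)$, as $k\to\infty$, with the following property. Let $\theta_\ell$
be any traceless polynomials in $1/k$ with $\|\theta_\ell\|_{r_\ell}\le2^{-\ell}$, and put
$K_\ell=A_\ell+\theta_\ell$. For large $\ell$ there is a unimodular $\beta_\ell$, holomorphic for
$|s|<R_0$ and $0<|k|\le\infty$, such that
\begin{equation}\label{symes}
\Phi_\ell=e^{sK_\ell}g\,\beta_\ell^{-1}
\end{equation}
satisfies $\|\Phi_\ell-\Phi\|_1\to0$ uniformly for $|s|<R_0$. If $P$, $g$ and $\theta_\ell$ have
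the parity \eqref{parity}, so do $A_\ell$ and $\beta_\ell$.
\end{lemma}

\begin{proof}
\emph{Formal solution.} We solve $M'=[M,P]$ by a series $\sum_{n\ge-1}M_n(s)k^{-n}$ with
$M_{-1}=\Lambda$. Setting $M_n=0$ for $n<-1$, the equations are
\begin{equation}\label{Mrec}
[M_{n+1},\Lambda]=M_n'-S_n,\qquad S_n=\sum_{i=0}^d[M_{n-i},P_i].
\end{equation}
Split traceless matrices into parts parallel and perpendicular to $\Lambda$ for the trace form.
Let $I$ be the inverse of $[\,\cdot\,,\Lambda]$ on the perpendicular part, extended by zero. Define
\begin{equation}
M_{n+1}^\perp=I(M_n'-S_n),\qquad M_{n+1}^\parallel=\int_0^sS_{n+1}^\parallel\,ds .
\end{equation}
The integrand does not involve $M_{n+1}^\parallel$, because $[\Lambda,P_0]^\parallel=0$. So this is
a recursion, and it solves \eqref{Mrec}. By induction $M_n$ is a polynomial of degree at most
$(n+1)(2\max_i\deg P_i+1)$.

\emph{Growth.} For $R\ge R_0$, let $\mu_n$ be the maximum of $|M_i(s)|$ over $i\le n$ and
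$|s|\le R$. By Bernstein's inequality, $|M_n'|\le\mu_n\deg M_n/R$ on this disc. The only term of
$M_{n+1}^\parallel$ that contains a derivative is $\int_0^s[IM_n',P_0]^\parallel ds$, and we
integrate it by parts. It follows that
\begin{equation}
\mu_{n+1}\le\Big(\frac{c\,(n+1)}R+C_R\Big)\mu_n ,
\end{equation}
where $C_R$ is independent of $n$, and $c>0$ is independent of both $n$ and $R$.

Put $r=r_\ell=4c\ell/R$. For fixed $R$ and large $\ell$, the bracket is at most $r/2$ for all
$n\le\ell$. Hence
\[
\mu_n\le|\Lambda|\,(r/2)^{n+1}\qquad(n\le\ell+1).
\]
From now on $M=\sum_{n=-1}^\ell M_nk^{-n}$ and $|s|\le R_0$, and $C$ denotes constants independent
of $R$ and $\ell$. The error $E=M'-[M,P]$ consists of $[M_{\ell+1},\Lambda]k^{-\ell}$ and of the
terms $-[M_n,P_i]k^{-n-i}$ with $n\le\ell<n+i$. Therefore
\begin{equation}
\|M\|_r\le2|\Lambda|\,r,\qquad \|E\|_r\le Cr^22^{-\ell}.
\end{equation}

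\emph{Comparison.} Let $A_\ell=gM(0)g^{-1}$. Define $W$ by $W'=(M-P)W$ and $W(0)=1$. It is
unimodular and has no positive powers of $k$. By Gronwall's inequality, $\Phi^{\pm1}$, $W^{\pm1}$
and $e^{\pm sK_\ell}$ have $\mathcal W_r$ norm at most $e^{Cr}$. We also have
\[
(\Phi M\Phi^{-1})'=\Phi E\Phi^{-1},\qquad (\Phi W)'=(\Phi M\Phi^{-1})\,\Phi W .
\]
The first identity gives $\|\Phi M\Phi^{-1}-K_\ell\|_r\le e^{Cr}2^{-\ell}$. Variation of constants
in the second then gives
\begin{equation}
\|\mathcal E-1\|_r\le e^{Cr}2^{-\ell}=e^{-(\ln2-4cC/R)\ell},\qquad
\mathcal E=\Phi^{-1}e^{sK_\ell}g\,W^{-1}.
\end{equation}
We now fix $R$ so large that $4cC/R<\ln2$.

For large $\ell$ we can factor $\mathcal E=\mathcal E_+\mathcal E_-$, holomorphically in $s$. Put
$\beta_\ell=\mathcal E_-W$ for $|k|\ge r$. On $|k|=r$ it equals
$(\Phi\mathcal E_+)^{-1}e^{sK_\ell}g$, which continues it holomorphically to $0<|k|<r$. There
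$\Phi_\ell=\Phi\mathcal E_+$, and
\[
\|\mathcal E_+-1\|_1\le\|\mathcal E_+-1\|_r\to0 .
\]
The parity statement follows from the uniqueness of the normalized formal solution and of the
factorization.
\end{proof}

It follows from \eqref{symes} that $\Phi_\ell^{-1}\partial_s\Phi_\ell$ and
$\Phi_\ell^{-1}K_\ell\Phi_\ell$ are holomorphic for $k\in\C^*$, and that both have the form
\begin{equation}\label{lead}
k\,\beta_\ell(\infty)\Lambda\beta_\ell(\infty)^{-1}+O(1)\qquad(k\to\infty).
\end{equation}

\subsection{The spectral curve}

We can now prove Theorem \ref{th:main}. We start with analytic discs, and shrink $\Delta$ towards
$\bar\D$ when needed.

\emph{Normal form for (b).} Use the diagonal freedom to set $q_1=q_2=\sqrt f$. Since $w$ is
univalent, $s=w(z)$ is a global coordinate on $\Delta$, with $w(0)=0$. In this coordinate the
potential of $\check\Phi$ is $k\sigma_1+O(1)$, and it has the parity \eqref{parity}. We apply
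Lemma \ref{le:key} in this gauge, with $\Lambda=\sigma_1$.

\emph{Normal form for (c).} Set $q_1=1$, and replace $P$ by $P-\delta^2\lambda E_{12}$, keeping
$\Phi(0)$. The change in $\Phi$ tends to zero with $\delta$. We take $s=z$, $k=\lambda$ and
$\Lambda=E_{21}-\delta^2E_{12}$, so that $\det\Lambda=\delta^2$.

\emph{Approximation.} In both cases $s$ ranges over a bounded simply connected plane domain.
Truncate the potential in $1/k$, and approximate its coefficients by polynomials using Runge's
theorem, respecting the parity in case (b). This is the step that needs the injectivity of $w$.
The solution $\Phi$ depends continuously on the potential. Lemma \ref{le:key} and Cauchy's
estimates therefore give functions $\Phi_\ell$ that, in the original gauge, are arbitrarily close
to the original $\Phi$ in $C^\infty(\Delta,\mathcal W_1)$.

By \eqref{lead}, Lemma \ref{le:rec} applies. It gives regular discs $X_\ell$ arbitrarily close to
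$X$, with frames $F_\ell=\Phi_\ell b_\ell^{-1}$. In case (b), $\beta_\ell(\infty)$ is diagonal, so
the new potential has the form \eqref{pot} and $X_\ell$ is minimal. In case (c),
$\det J_1=\delta^2$, and \eqref{vir} gives $\frac12\tr j_z^2=-4\delta^2$.

\emph{Polynomiality.} It remains to choose $\theta_\ell$. Write all matrices in the original gauge,
as functions of $\lambda$, and take
\begin{equation}\label{Kreal}
K_\ell=A_\ell+\lambda^{-2m}A_\ell^*,\qquad\text{so that}\qquad K_\ell^*=\lambda^{2m}K_\ell .
\end{equation}
Since $r_\ell>1$, for large $m$ the second term is an admissible $\theta_\ell$, with norm strictly
below $2^{-\ell}$. The matrix
\[
K=F_\ell^{-1}K_\ell F_\ell=b_\ell\,(\Phi_\ell^{-1}K_\ell\Phi_\ell)\,b_\ell^{-1}
\]
solves \eqref{Keq}. By \eqref{lead} its powers of $\lambda$ are bounded above. As
$K^*=\lambda^{2m}K$, they are also bounded below. Hence $K$ is a Laurent polynomial, and $X_\ell$
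is finite-gap with curve $y^2=-\det K_\ell$.

\emph{Genus.} Let $\mathcal V$ be the real affine space of traceless Laurent polynomials with
$K^*=\lambda^{2m}K$ and with the same leading term in $k$ as $A_\ell$. Any element of $\mathcal V$
close enough to \eqref{Kreal} can serve as $K_\ell$. On $\mathcal V$, the powers in $\det K$ run
from $\lambda^{-4m-1}$ to $\lambda$ in case (b), and from $\lambda^{-4m-2}$ to $\lambda^2$ in case
(c). The extreme coefficients are fixed and nonzero.

The discriminant of $\det K$ is a polynomial on $\mathcal V$, and it does not vanish identically.
Indeed, take $K$ off-diagonal. The zeros of $K_{21}$ are then constrained only through their
product, and those of $K_{12}$ are their images under $\lambda\mapsto-1/\bar\lambda$, so all can be
made distinct. We may therefore assume that $\det K_\ell$ has simple zeros in $\C^*$. In both cases
the curve then has $4m+4$ branch points, and genus $2m+1$. This proves (b), and (c) for analytic
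discs.

\emph{Wavy discs.} Apply Lemma \ref{le:rec} on $\Delta=\bar\D$ to $\Phi_t=e^{-t\sigma_3}\Phi$,
which has the same potential as $\Phi$. In \eqref{T} we now have $T=N^{-1}-2t\,G^*G+O(t^2)$. Hence
\begin{equation}
\rho_t=\rho-2t\,v^\dagger\langle G^*G\rangle v+O(t^2),
\end{equation}
where $\langle\cdot\rangle$ is the mean over $|\lambda|=1$. Integrating \eqref{G} along radii and
using \eqref{wavy}, we get $|G-1|\le e^{1/3}-1$ for $|\lambda|=1$. So $|G^*G-1|\le e^{2/3}-1<1$,
and the Hermitian matrix $\langle G^*G\rangle$ is positive definite. It follows that $\rho_t<0$ on
$\partial\D$ for small $t>0$.

We obtain regular minimal discs $X_t\to X$, defined on compact subdomains of $\D$, with the same
Hopf differential $f$. In $\D$ the functions $G$, $vv^\dagger$ and $B=G^{-1}\tilde\Phi$ are real
analytic, and hence so are the functions \eqref{Xnew}. After a Riemann map, which extends across
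the analytic boundary, each $X_t$ is an analytic disc. Applying (c) to $X_t$ proves (c) for wavy
discs. If $w$ is univalent in $\D$, then (b) applies to $X_t$, which proves sufficiency in (a).

Conversely, suppose that $w$ is not univalent. Any minimal surface close enough to $X$ is embedded
on a compact subdisc where the failure is seen, and its own $w$ fails to be univalent there. By
Proposition \ref{pr:nec} it is not finite-gap. This completes the proof. \qed

\subsection{Back to the wavy line}\label{s:back}

For profiles that are smooth through infinity, Corollary \ref{co:no} is sharp.

\begin{corollary}\label{co:iff}
Let $\eta$ be a nonconstant profile as in section 3, with $\eta(-1/\sigma)$ smooth at $\sigma=0$.
The following are equivalent.
\begin{itemize}
\item[(i)] The function $\int\!\sqrt{\eta_+'''}\,dz$ is univalent in the upper half plane.
\item[(ii)] For small $\epsilon\neq0$ there are finite-gap regular minimal discs with
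$h=\epsilon h_1+o(\epsilon)$ in $C^2$ on compact sets, whose contours are
$\sigma+i\epsilon\eta(\sigma)$ up to $o(\epsilon)$ in $C^\infty$ on the Riemann sphere.
\end{itemize}
\end{corollary}

\begin{proof}
By Corollary \ref{co:no}, (ii) implies (i). Assume (i). Let $\zeta\in\D$ be a M\"obius coordinate
on the half plane, and write $\eta_+\partial_z=\chi(\zeta)\partial_\zeta$. Then $\chi$ is smooth on
$\bar\D$, and $\chi'''d\zeta^2=\eta_+'''dz^2$. For $0<\kappa<1$ put
$\chi_\kappa(\zeta)=\chi(\kappa\zeta)/\kappa$. The function $\int\!\sqrt{\chi_\kappa'''}\,d\zeta$
is univalent for $|\zeta|<1/\kappa$.

The totally geodesic disc has $G=1$, $B=1+\zeta E_{21}$ and $P=\lambda E_{21}$. Apply Lemma
\ref{le:rec} to the potential
\[
\lambda E_{21}+\tfrac i2\epsilon\,\chi_\kappa'''E_{12}.
\]
This gives analytic minimal discs that depend smoothly on $\epsilon$, with Hopf differential
$\frac i2\epsilon\chi_\kappa'''d\zeta^2$. For small $\epsilon\ne0$ they satisfy the hypothesis of
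Theorem \ref{th:main}(b).

In half plane coordinates, compare their first order displacement with the function \eqref{h1}
built from $\chi_\kappa$. By \eqref{f1}, the difference is a real solution of the linearized
equation that is annihilated by $\partial^2$. It is therefore
$c_0+c_1\sigma+c_2(\sigma^2+\tau^2)$. This is an infinitesimal isometry, and we remove it by
composing the family with isometries.

As $\kappa\to1$ we have $\chi_\kappa\to\chi$ in $C^\infty(\bar\D)$. Let $\kappa\to1$ sufficiently
slowly as $\epsilon\to0$, and use Theorem \ref{th:main}(b) to replace each disc by a finite-gap one
within $o(\epsilon)$.
\end{proof}

For instance, $\operatorname{Re}(\sigma+i)^{-m}$ is the first order profile of such a family for
$m=1,2,3$, and for no larger $m$.

\section{Conclusions}

We have solved the auxiliary problem for the wavy line to all orders, by a series that converges for
$|\epsilon|\,\|\eta'\|<1/7$. Every hyperelliptic curve can be obtained at every finite order, so
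the perturbative curves of \cite{Cag,Dek} do not distinguish contours. The existence of an exact
curve is governed by the univalence of $\int\!\sqrt f\,dz$. Among embedded wavy discs this
condition describes the closure of the finite-gap solutions, and at first order it can be read from
the positive frequency part of the profile. In $AdS_3\times S^1$, finite-gap strings approximate
all wavy and all analytic minimal discs, including those with umbilic points.

Some questions remain. We have described the closure of the finite-gap solutions, and not the
contours that are exactly finite-gap. For discs that are not wavy we assumed analyticity, and in
$AdS_3$ we did not decide the borderline case in which $w$ is univalent in $\D$ but in no larger
disc. It would also be useful to know how fast the genus must grow with the required accuracy.

\end{document}
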